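\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dlog}{\operatorname{dlog}}

\title{K-stability of complete intersections in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over $\mathbb{C}$ unless another ground field is specified.}

\begin{document}

\begin{abstract}
We prove that a general Fano complete intersection in a product of projective spaces admits a K\"ahler--Einstein metric,
provided that none of its equations has degree one on a factor.
It is K-stable unless it splits off a projective space or a quadric.
\end{abstract}

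\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth complete intersection in $\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_q}$ of $k$ divisors
of non-zero multidegrees $\mathbf{d}_i=(d_{i1},\ldots,d_{iq})$, where $1\leqslant i\leqslant k$. Suppose that
\begin{equation}
\label{equation:Fano}\tag{$\diamondsuit$}
r_j=n_j+1-\sum_{i=1}^kd_{ij}>0
\end{equation}
for every $j$. Then $X$ is a Fano variety, and $-K_X$ has multidegree $\mathbf{r}=(r_1,\ldots,r_q)$.
The Calabi problem for this family asks whether its general member admits a K\"ahler--Einstein metric.
By \cite{CDS,Tian}, this is the same as asking whether the general member is K-polystable.

For $q=1$, this is \cite[Problem~8]{XuZhuang}. It was solved recently.

\begin{theorem}[{\cite[Theorem~1.3]{CDG}}]
\label{theorem:CDG}
A general Fano complete intersection in a projective space is K-polystable.
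It is K-stable unless it is a projective space or a quadric.
\end{theorem}

See \cite{AbbanZhuang,AGP,Hu,LiuXu} for cases with $q=1$ in which every smooth member is known to be K-stable.
The proof of Theorem~\ref{theorem:CDG} is an induction on cyclic covers.
It relies on interpolation between log Fano pairs whose boundaries are proportional to the anticanonical class,
and this proportionality usually fails when $q\geqslant 2$.
For $q\geqslant 2$, the answer is known for threefolds \cite{Book} and in scattered cases of higher dimension, such as those in \cite{Cable}.
It is not always positive.

\begin{example}
\label{example:linear}
Let $X\subset\mathbb{P}^a\times\mathbb{P}^b$ be a smooth divisor of bidegree $(1,d)$, where $1\leqslant d\leqslant b$ and $a\geqslant\binom{b+d}{d}$.
In suitable coordinates, its equation omits a variable of the first factor.
Then $\mathrm{Aut}(X)$ is not reductive, so $X$ is not K-polystable.
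\end{example}

We show that a general member can fail to be K-polystable only if some $d_{ij}$ equals one.
Let $\mathbf{e}_1,\ldots,\mathbf{e}_q$ be the standard basis of $\mathbb{Z}^q$.
We say that the $j$-th factor \emph{splits off} if no equation involves it,
or if exactly one equation involves it and this equation has multidegree $2\mathbf{e}_j$.
In these cases, $X$ is the product of $\mathbb{P}^{n_j}$ or a quadric with a complete intersection in the remaining factors.

\begin{theoremA*}
Suppose that \eqref{equation:Fano} holds, $d_{ij}\ne 1$ for all $i$ and $j$, and $X$ is general.
Then $X$ is K-polystable. If no factor splits off, then $X$ is K-stable.
\end{theoremA*}

The number of factors, their dimensions and the number of equations are arbitrary, and $d_{ij}=0$ is allowed.
We do not use Theorem~\ref{theorem:CDG}, which is the case $q=1$.

\begin{corollary}
\label{corollary:KE}
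If \eqref{equation:Fano} holds and no $d_{ij}$ equals $1$, then a general $X$ admits a K\"ahler--Einstein metric.
\end{corollary}

\begin{corollary}
\label{corollary:hypersurface}
Suppose that $q\geqslant 2$ and $2\leqslant d_j\leqslant n_j$ for every $j$.
Then a general hypersurface of multidegree $(d_1,\ldots,d_q)$ in $\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_q}$ is K-stable.
\end{corollary}

For a log Fano pair $(V,D)$ and a prime divisor $E$ over $V$, let $\beta_{V,D}(E)$ be the log discrepancy of $E$
minus the expected vanishing order of $-(K_V+D)$ along $E$, as in \cite{Fujita,Li}.
We use the following form of the valuative criterion.

\begin{theorem}[{\cite[Theorem~1.1 and \S~4]{Zhuang}}]
\label{theorem:Zhuang}
Let $(V,D)$ be a log Fano pair over a field $\Bbbk$ of characteristic zero, with an action of a reductive group $G$.
Suppose that $\beta_{V,D}(E)\geqslant 0$ for every $G$-invariant geometrically irreducible divisor $E$ over $V$,
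with equality only if $E$ is induced by a one-parameter subgroup of $\mathrm{Aut}(V,D)$.
Then $(V,D)$ is K-polystable over $\overline{\Bbbk}$.
\end{theorem}

Let us describe the proof of Theorem A.
K-stability is open in families \cite{BLX,LXZ}, so we need only one K-stable member, which may be singular.
In Section~\ref{section:model}, we construct a complete intersection $V$ in a product of weighted projective spaces with weights $1$ and $2$,
and a boundary $B_V$ built from the coordinates of weight $2$.
In Section~\ref{section:B}, we prove

\begin{theoremB*}
The pair $(V,B_V)$ constructed in Section~\ref{section:model} is a K-polystable log Fano pair.
\end{theoremB*}

The proof bounds vanishing orders by a generalized Wronskian.
This is a variant of the Abban--Zhuang method \cite{AbbanZhuang} in which the flag is placed at the generic point.

In Section~\ref{section:A}, we obtain the required member as a Galois cover of $V$,
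by extracting square roots of generic linear forms in the coordinates of weight $2$.
We choose the ground field so that, in each factor, these linear forms are conjugate.
A valuation defined over this field takes the same value on all of them, and this lets us compare the branch divisor with $B_V$.
The use of Galois covers goes back to \cite{AGP}.
For Fano threefolds, Theorem~\ref{theorem:Zhuang} has been applied over non-closed fields to exclude destabilizing divisors in \cite{CLMP}.

\section{The model}
\label{section:model}

Projective spaces and smooth quadrics are K\"ahler--Einstein, and so are products of K\"ahler--Einstein Fano manifolds.
Hence, we assume from now on that \eqref{equation:Fano} holds, no $d_{ij}$ equals $1$, and no factor splits off.

\subsection{Numerical invariants}

Write
$$
\frac{\prod_{i=1}^k\big(1-T^{\mathbf{d}_i}\big)}{\prod_{j=1}^q(1-T_j)^{n_j+1}}=\sum_{\mathbf{a}\in\mathbb{Z}^q}h(\mathbf{a})T^{\mathbf{a}}.
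$$
By \eqref{equation:Fano}, the function $h$ is a polynomial of degree $\dim X$ on $\mathbb{N}^q$.
It is non-decreasing in each variable.
Indeed, it is the Hilbert function of the quotient by $k$ square-free monomials in disjoint sets of variables,
and these monomials leave a variable of each factor unused.
For a non-zero $\mathbf{a}\in\mathbb{N}^q$, set
\begin{equation}
\label{equation:sigma}
\sigma(\mathbf{a})=\lim_{l\to\infty}\frac{1}{l\,h(l\mathbf{r})}\sum_{s\geqslant 1}h(l\mathbf{r}-s\mathbf{a}).
\end{equation}
This is a positive rational number. It is non-increasing in $\mathbf{a}$, and $\sigma(c\mathbf{a})=\sigma(\mathbf{a})/c$.
Set $\mu_j=\sigma(\mathbf{e}_j)$ and $\theta_i=\sigma(\mathbf{d}_i)$.

\begin{lemma}
\label{lemma:numbers}
One has $d_{ij}\theta_i\leqslant\mu_j<1$ and $(n_j+1)(1-\mu_j)=\sum_{i}d_{ij}(1-\theta_i)$.
\end{lemma}

\begin{proof}
The first inequality follows from monotonicity of $\sigma$.
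Applying $T_j\partial/\partial T_j$ to the generating series and comparing the coefficients of $T^{l\mathbf{r}}$, we get
$r_j=(n_j+1)\mu_j-\sum_id_{ij}\theta_i$. This is the required equality.
If $k_j\geqslant 1$ equations involve the $j$-th factor, it gives $(n_j+1-k_j)\mu_j\leqslant r_j\leqslant n_j+1-2k_j$, so $\mu_j<1$.
\end{proof}

Set
$$
b_i=\frac{1-\theta_i}{2},\qquad \nu_{ij}=\frac{d_{ij}b_i}{1-\mu_j}.
$$
Then $0<b_i<\frac{1}{2}$ and $\sum_i2\nu_{ij}=n_j+1$. If $d_{ij}\ne 0$, then
\begin{equation}
\label{equation:nu}
\nu_{ij}\geqslant\frac{d_{ij}-\mu_j}{2(1-\mu_j)}>\frac{d_{ij}}{2}.
\end{equation}

\subsection{Equations}

Fix $j$. For each $i$ with $d_{ij}\ne 0$, we define two polynomials $F_{ij}^+$ and $F_{ij}^-$ of degree $d_{ij}$, which we call \emph{forms}.
Their variables are divided into disjoint \emph{blocks}.
Variables named $x$ have weight $1$ and multidegree $\mathbf{e}_j$. Variables named $y$ have weight $2$ and multidegree $2\mathbf{e}_j$.

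Let $i_1<\cdots<i_s$ be the indices $i$ such that $d_{ij}=3$ and $\nu_{ij}<2$.
If there are any, then $\mu_j<\frac{1}{3}$ by \eqref{equation:nu}.
There are four types of blocks.
\begin{enumerate}[\normalfont(a)]
\item If $d_{ij}=2$, each of the two forms $F_{ij}^\pm$ has its own block $\{y\}$, and it equals $y$.
\item For $1\leqslant a<s$, the forms $F_{i_aj}^+$ and $F_{i_{a+1}j}^-$ share a block $\{x_0,x_1,y\}$.
They are general polynomials of weighted degree $3$ in these variables.
\item Every other form $F_{ij}^\pm$ has its own block $\{x_0,\ldots,x_p,y\}$, where $p=\max\{\lfloor\nu_{ij}\rfloor-2,0\}$.
Writing $d=d_{ij}$, it is a general linear combination of the monomials
$$
x_1^d,\ \ldots,\ x_p^d\quad\text{and}\quad x_0^{d-2a}y^a\ \text{ for }\ 0\leqslant 2a\leqslant d.
$$
\item We add blocks $\{y\}$ that occur in no form, until there are $n_j+1$ variables.
\end{enumerate}
Let us check that (d) makes sense.
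By \eqref{equation:nu}, the size of a block of type (a), (b) or (c) is at most the sum of the numbers $\nu_{ij}$ over its forms,
except for the blocks of $F_{i_1j}^-$ and $F_{i_sj}^+$.
Each of these two exceeds this bound by less than $\frac{1}{2}$.
So the first three types use fewer than $n_j+2$ variables.

We will use the following properties several times.
The forms make a regular sequence. Each form has no critical points outside the origin of its block. Finally,
\begin{equation}
\label{equation:triangular}\tag{$\clubsuit$}
\text{the block of $F_{ij}^+$ occurs in no other form, except possibly one $F_{i^\prime j}^-$ with $i^\prime>i$.}
\end{equation}

Let $P$ be the polynomial ring in the variables of all factors. Set
$$
\Phi_i^{\pm}=\prod_{j:\,d_{ij}\ne 0}F_{ij}^\pm,\qquad f_i=\Phi_i^+-\Phi_i^-,\qquad I=(f_1,\ldots,f_k),\qquad R=P/I,\qquad U=\mathrm{Spec}(R).
$$
Let $\Phi_i$ be the common image of $\Phi_i^+$ and $\Phi_i^-$ in $R$.

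\begin{example}
For two equations of bidegrees $(2,3)$ and $(3,2)$ in $\mathbb{P}^5\times\mathbb{P}^5$, symmetry gives $\nu_{ij}=\frac{3}{5}d_{ij}$.
After renaming and scaling the variables, $U$ is given by
$$
\left\{\aligned
&y_1x_1^\prime\big(x_1^{\prime 2}+y_3^\prime\big)=y_2x_2^\prime\big(x_2^{\prime 2}+y_4^\prime\big),\\
&y_1^\prime x_1\big(x_1^2+y_3\big)=y_2^\prime x_2\big(x_2^2+y_4\big).
\endaligned
\right.
$$
We will show that replacing $y_1,\ldots,y_4$ by general diagonal quadratic forms in four new variables,
and doing the same with $y_1^\prime,\ldots,y_4^\prime$, gives a K-stable eightfold.
\end{example}

\begin{lemma}
\label{lemma:normal}
The ring $R$ is a normal domain and a complete intersection of codimension $k$.
\end{lemma}

\begin{proof}
The forms define a flat map from $\mathrm{Spec}(P)$ to an affine space,
and $U$ is the preimage of the product of the $k$ hypersurfaces $\prod_j\xi_{ij}^+=\prod_j\xi_{ij}^-$.
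Thus, $U$ is a complete intersection, and the locus where at least three forms vanish has codimension at least $2$ in $U$.
The same holds for the locus where some form has a critical point.
Indeed, at the origin of a block of type (b) at least four forms vanish,
and a block of type (c) has at least two variables.

Take a point of $U$ outside these loci, and suppose that $\sum c_idf_i=0$ at this point.
Let $i$ be the largest index with $c_i\ne 0$.
At most one factor of $\Phi_i^+$ vanishes at our point, so $\Phi_i^+/F_{ij}^+$ does not vanish there for some $j$.
Restricting the relation to the block of $F_{ij}^+$ and using \eqref{equation:triangular}, we get $dF_{ij}^+=0$, a contradiction.
Hence, $U$ is normal by Serre's criterion. It is connected because it is a cone.
\end{proof}

\subsection{The boundary}

For a form $F=F_{ij}^\pm$, write $b_F=b_i$.
In the $j$-th factor, set $\lambda(x)=1-\mu_j$ for every variable of weight $1$.
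Each block $\mathbf{B}$ contains exactly one variable $y$ of weight $2$, and we define $\lambda(y)$ by
\begin{equation}
\label{equation:load}
\sum_{z\in\mathbf{B}}\mathrm{wt}(z)\lambda(z)=\sum_{F}b_F\deg(F),
\end{equation}
where $F$ runs over the forms of $\mathbf{B}$. For the four types of blocks, $\lambda(y)$ equals
$$
b_i,\qquad \frac{1-\mu_j}{2}\big(\nu_{i_aj}+\nu_{i_{a+1}j}-2\big),\qquad \frac{1-\mu_j}{2}\big(\nu_{ij}-p-1\big),\qquad 0,
$$
respectively. In particular, $0<\lambda(y)<1-\mu_j$ for the types (b) and (c).

\begin{lemma}
\label{lemma:Newton}
Give arbitrary real weights $v(z)$ to the variables of a block $\mathbf{B}$.
Let $v_{\min}(F)$ be the smallest weight of a monomial of a form $F$ of $\mathbf{B}$. Then
$$
\sum_{z\in\mathbf{B}}\lambda(z)v(z)\geqslant\sum_Fb_Fv_{\min}(F),
$$
with equality only if all monomials of these forms have the same weight.
\end{lemma}

\begin{proof}
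This is clear for the types (a) and (d). In type (b), the two forms have the same monomials.
In types (b) and (c), the inequalities $0<\lambda(y)<\lambda(x_0)$ show that the vector $(\lambda(z))_{z\in\mathbf{B}}$ lies in the interior of the cone spanned by the exponents of the monomials.
So it is a combination of all these exponents with positive coefficients.
By \eqref{equation:load}, the coefficients add up to $\sum_Fb_F$.
\end{proof}

For a variable $y$ of the $j$-th factor, set $c(y)=1-\frac{\mu_j}{2}-\lambda(y)$. Then $c(y)>0$. Set
$$
B=\sum_yc(y)\,\mathrm{div}_U(y).
$$
Let $m_j$ be the number of variables of weight $2$ in the $j$-th factor.
Then $m_j\geqslant 2$, since $F_{ij}^+$ and $F_{ij}^-$ have different blocks.
Summing \eqref{equation:load} over the blocks of this factor and using Lemma~\ref{lemma:numbers}, we get $2\sum\lambda(y)=m_j(1-\mu_j)$. Thus,
\begin{equation}
\label{equation:sum}\tag{$\heartsuit$}
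\sum_{y\ \text{in the $j$-th factor}}c(y)=\frac{m_j}{2}.
\end{equation}

Let $V=\mathrm{Proj}\bigoplus_{l\geqslant 0}R_{l\mathbf{r}}$, and let $\mathbb{T}=(\mathbb{C}^*)^q$ be the torus that defines the grading.
Then $V=U^\circ/\mathbb{T}$, where $U^\circ\subset U$ is the open set on which each factor has a non-zero coordinate.
The stabilizers of points of $U^\circ$ are finite.
The canonical sheaf of $U$ is generated by the residue form
$$
\Omega=\frac{\bigwedge_zdz}{df_1\wedge\cdots\wedge df_k},
$$
which has multidegree $\mathbf{r}+(m_1,\ldots,m_q)$.

Let $D$ be a positive rational combination of divisors of homogeneous elements of $R$, of total multidegree $(m_1,\ldots,m_q)$.
By \eqref{equation:sum}, one example is $B$.
Let $D_V$ be the boundary on $V$ such that $K_V+D_V$ pulls back to $K_{U^\circ}+D$; it includes the orbifold divisor of the quotient.
If $(U,D)$ is klt, then $(V,D_V)$ is a log Fano pair whose anticanonical class corresponds to $\mathbf{r}$.
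This defines the pair in Theorem B, and we will see that $(U,B)$ is klt.

Finally, note that $h$ can be replaced in \eqref{equation:sigma} by the Hilbert function of $R$, with $l$ even.
Indeed, adjoining square roots of the variables $y$ gives a free $R$-module of finite rank with Hilbert function~$h$.
Since $R$ is a domain, it follows that $\dim R_{\mathbf{a}}$ is asymptotically a constant multiple of $h(\mathbf{a})$
for $\mathbf{a}$ in the interior of the positive orthant and in the lattice generated by the multidegrees of the variables.
Also, $\dim R_{\mathbf{a}}\leqslant h(\mathbf{a})$ for all $\mathbf{a}$.

\section{The proof of Theorem B}
\label{section:B}

By a \emph{valuation} of a function field we mean a non-negative rational multiple of $\mathrm{ord}_E$, where $E$ is a prime divisor on some model.
Its restriction to a subfield is again a valuation in this sense.
We call a transcendence basis $u_1,\ldots,u_n$ \emph{adapted} to a valuation $v$
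if the initial forms of its elements are algebraically independent in the graded ring of $v$.
Such bases exist, and an adapted basis of a subfield extends to one of the whole field.
For an adapted basis, one has
\begin{equation}
\label{equation:adapted}
v\Big(u_a\frac{\partial g}{\partial u_a}\Big)\geqslant v(g),\qquad
A_\omega(v)=v\Big(\frac{\omega}{\dlog u_1\wedge\cdots\wedge\dlog u_n}\Big),
\end{equation}
where $g$ is any function, $\omega$ is a rational top form, and $A_\omega(c\,\mathrm{ord}_E)=c(1+\mathrm{ord}_E(\omega))$.
Both statements are clear for local coordinates at the generic point of $E$,
and the logarithmic Jacobian matrix of two adapted bases is invertible over the valuation ring.

For a $\mathbb{T}$-invariant valuation $v$ of $\mathbb{C}(U)$, set
$$
S(v)=\lim_{l\to\infty}\frac{1}{l\dim R_{l\mathbf{r}}}\max\sum_av(g_a),
$$
where $l$ is even and the maximum is taken over all bases $\{g_a\}$ of $R_{l\mathbf{r}}$.
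If $v$ restricts to $\mathrm{ord}_E$ on $\mathbb{C}(V)$, and $D$ is as in Section~\ref{section:model} with $(U,D)$ klt, then
\begin{equation}
\label{equation:beta}
\beta_{V,D_V}(E)=A_\Omega(v)-v(D)-S(v).
\end{equation}
We fix one variable $y$ in each factor, and lift $\mathrm{ord}_E$ by requiring $v$ to vanish on these variables.

Let us call $x_0$ the \emph{leader} of a block of type (b) or (c). The leader of any other block is its only variable.
For every variable $z$ that is not a leader, we define a ratio $t_z$, using the leader $x_0$ of its block:
$$
t_y=\frac{y}{x_0^2},\qquad t_{x_1}=\frac{x_1}{x_0}\ \text{ in type (b)},\qquad t_{x_a}=\frac{x_a^d}{x_0^d}\ \text{ in type (c)}.
$$
Write the numerator of $t_z$ as $z^{e_z}$. Since $\mu_j<1$, and $\mu_j<\frac{1}{3}$ in type (b), we have
\begin{equation}
\label{equation:half}
\sigma\big(\deg z^{e_z}\big)<\frac{1}{2}.
\end{equation}
Number these ratios $t_1,\ldots,t_n$.
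Each form is a power of its leader times a polynomial in them.
Thus, $\Phi_i^\pm=M_i^\pm\varphi_i^\pm(t)$, where $M_i^\pm$ is a monomial in the leaders and $\varphi_i^\pm$ is a polynomial.
By \eqref{equation:triangular}, the exponents of the $k$ Laurent monomials $M_i^+/M_i^-$ are linearly independent.
So, for general values of $t_1,\ldots,t_n$, we can solve the equations of $U$ for the leaders.
Hence, $t_1,\ldots,t_n$ are algebraically independent on $U$. Set $K=\mathbb{C}(t_1,\ldots,t_n)$.

Let $\widetilde{\Gamma}$ be the group of diagonal automorphisms of $P$ that fix $t_1,\ldots,t_n$,
and let $\Gamma\subset\widetilde{\Gamma}$ be the subgroup that also fixes every $M_i^+/M_i^-$.
Then $\Gamma$ is a diagonalizable group that contains $\mathbb{T}$ and acts on $(U,B)$.
Let $R_\chi$ be its eigenspaces.
The ratio of two non-zero elements of $R_\chi$ lies in $K$, because $M_i^+/M_i^-=\varphi_i^-/\varphi_i^+$ on $U$.

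\begin{lemma}
\label{lemma:binomials}
The binomials $M_i^+-M_i^-$ make a regular sequence, and no leader is a zero divisor modulo these binomials.
\end{lemma}

\begin{proof}
They cut out a subset of codimension $k$ where no leader vanishes.
Since complete intersections are unmixed, it is enough to show that the rest of their zero set has larger codimension.
Fix a non-empty set of vanishing leaders, and let $\Sigma$ be the set of $i$ such that $M_i^+=M_i^-=0$.
Then at least $|\Sigma|+1$ leaders vanish.
Indeed, if $\Sigma\ne\varnothing$, we can take one in each $M_i^+$ with $i\in\Sigma$ and one in $M_{\min\Sigma}^-$, and these are distinct by \eqref{equation:triangular}.
The other $k-|\Sigma|$ binomials impose independent conditions on the non-zero leaders.
\end{proof}

Now, let $L\subset K$ be a finite-dimensional $\mathbb{C}$-subspace.
Expand its elements as power series
$$
g\big(t_1(1+\eta_1),\ldots,t_n(1+\eta_n)\big)\in K[[\eta_1,\ldots,\eta_n]].
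$$
This embeds $L\otimes_{\mathbb{C}}K$ into $K[[\eta]]$.
The \emph{order} of a non-zero series is its lexicographically smallest exponent.
Let $\mathcal{O}(L)\subset\mathbb{N}^n$ be the set of orders of non-zero elements of $L\otimes K$, so that $|\mathcal{O}(L)|=\dim L$.
The \emph{Wronskian} $W(L)\in K^*/\mathbb{C}^*$ is the determinant of the coefficients of $\eta^\gamma$, for $\gamma\in\mathcal{O}(L)$, in the expansions of a basis of $L$.
Equivalently, it is the determinant of this basis with respect to a $K$-basis whose lowest terms are the monomials $\eta^\gamma$.

If $L$ is spanned by distinct Laurent monomials, then $W(L)$ is their product.
For $g\in K^*$, we have $\mathcal{O}(gL)=\mathcal{O}(L)$ and $W(gL)=g^{\dim L}W(L)$.
We use the same formulas to define $\mathcal{O}(gL)$ and $W(gL)$ for any non-zero $g\in\mathbb{C}(U)$.

For a valuation $\overline{v}$ of $K$, set $A^\circ(\overline{v})=A_\omega(\overline{v})$, where $\omega=\dlog t_1\wedge\cdots\wedge\dlog t_n$.

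\begin{lemma}
\label{lemma:Wronskian}
For every valuation $\overline{v}$ of $K$, there is $\tau\in\mathbb{Q}_{\geqslant 0}^n$ with $\tau_1+\cdots+\tau_n=A^\circ(\overline{v})$ such that
$$
\sum_a\overline{v}(g_a)\leqslant\overline{v}\big(W(L)\big)+\sum_{\gamma\in\mathcal{O}(L)}\gamma\cdot\tau
$$
for every finite-dimensional subspace $L\subset K$ and every basis $\{g_a\}$ of $L$.
\end{lemma}

\begin{proof}
Choose an adapted basis with $u_a\in\mathbb{C}(t_1,\ldots,t_a)$. Set
$$
\vartheta_a=u_a\frac{\partial}{\partial u_a},\qquad c_a=\frac{\vartheta_a(t_a)}{t_a},\qquad \tau_a=\overline{v}(c_a).
$$
Since $\vartheta_a(t_b)=0$ for $b<a$, we have $\omega=c_1\cdots c_n\dlog u_1\wedge\cdots\wedge\dlog u_n$.
So \eqref{equation:adapted} gives $\tau_a\geqslant 0$ and $\sum\tau_a=A^\circ(\overline{v})$.

Consider the ring homomorphism $\Theta=\exp(\sum\epsilon_a\vartheta_a)\colon K\to K[[\epsilon_1,\ldots,\epsilon_n]]$.
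The series $\Theta(g)$ is obtained from the expansion of $g$ by the substitution $\eta_a=\Theta(t_a)/t_a-1$.
The right hand side depends only on $\epsilon_1,\ldots,\epsilon_a$, and its lowest term is $c_a\epsilon_a$.
Thus, a series with lowest term $\eta^\gamma$ becomes a series with lowest term $c^\gamma\epsilon^\gamma$.
Hence, the determinant of the coefficients of $\epsilon^\gamma$ in the series $\Theta(g_a)$, for $\gamma\in\mathcal{O}(L)$, is $W(L)\prod_\gamma c^\gamma$.
By \eqref{equation:adapted}, every coefficient of $\Theta(g_a)$ has value at least $\overline{v}(g_a)$, and the assertion follows.
\end{proof}

The Wronskians of the spaces $R_\chi$ can be computed exactly.
For $J\subset\{1,\ldots,k\}$, set $\Phi_J=\prod_{i\in J}\Phi_i$, and let $\chi_J$ be its $\Gamma$-weight.
For a monomial $\mathfrak{m}=\prod z^{\alpha_z}\in P$, let $\gamma(\mathfrak{m})\in\mathbb{N}^n$ have the coordinates $\lfloor\alpha_z/e_z\rfloor$,
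where $z$ runs over the non-leaders.

\begin{lemma}
\label{lemma:Koszul}
With $\mathfrak{m}$ running over the monomials of $\Gamma$-weight $\chi-\chi_J$ in $P$, one has
$$
W(R_\chi)=\prod_J\prod_{\mathfrak{m}}\big(\Phi_J\mathfrak{m}\big)^{(-1)^{|J|}},\qquad
\sum_{\gamma\in\mathcal{O}(R_\chi)}\gamma=\sum_J(-1)^{|J|}\sum_{\mathfrak{m}}\gamma(\mathfrak{m}).
$$
\end{lemma}

\begin{proof}
The Koszul complex of $f_1,\ldots,f_k$ resolves $R_\chi$ by sums of the spaces $P_{\chi-\chi_J}$.
Split each of these into eigenspaces $P_\psi$ of $\widetilde{\Gamma}$.
The monomials of $P_\psi$ are $\mathfrak{m}=\mathfrak{m}_0t^{\gamma(\mathfrak{m})}$ for a fixed monomial $\mathfrak{m}_0$,
and the set of their exponents $\gamma(\mathfrak{m})$ is closed under decreasing coordinates in $\mathbb{N}^n$.
Thus, $g\mapsto\Phi_Jg$ embeds $P_\psi$ into $\mathbb{C}(U)$.
The orders of the image are the vectors $\gamma(\mathfrak{m})$, and its Wronskian is $\prod\Phi_J\mathfrak{m}$.

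The components of the Koszul differential are, up to sign, multiplications by the $\widetilde{\Gamma}$-eigenvectors $\Phi_i^+$ and $\Phi_i^-$.
Under our embeddings, they become inclusions of subspaces of $\mathbb{C}(U)$, and so does the augmentation to $R_\chi$.
Tensor the augmented complex with $K$ and filter it by order.
Each non-zero graded piece of each summand is identified with $K$ by taking the lowest coefficient.
In the resulting bases, the graded differentials are integer matrices.

Label the piece of order $\gamma(\mathfrak{m})$ by $\mathfrak{m}$.
Multiplication by $\Phi_i^\pm$ sends it to the piece labelled by $M_i^\pm\mathfrak{m}$.
So, without the augmentation, the graded complex is the part of weight $\chi$ of the Koszul complex of the binomials $M_i^+-M_i^-$.
By Lemma~\ref{lemma:binomials}, it has homology $H_0$ only, and therefore $\dim_KH_0=\dim R_\chi$.

If two monomials have the same $\Gamma$-weight and the same $\gamma$,
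then their ratio is a product of integer powers of the $M_i^+/M_i^-$.
By Lemma~\ref{lemma:binomials} again, they are equal in $H_0$.
Hence, $H_0$ has dimension at most one in each order.
Since the augmentation is non-zero on every labelled piece, it maps $H_0$ injectively, and so bijectively, to the graded space of $R_\chi\otimes K$.
Thus, the augmented graded complex is exact, which gives the second formula.

The determinant of the augmented complex is a non-zero complex number when it is computed in $\mathbb{C}$-bases.
It is a non-zero rational number when it is computed in $K$-bases with lowest terms $\eta^\gamma$.
The ratio of these two numbers is the alternating product of the Wronskians, which gives the first formula.
\end{proof}

Let $v$ be a valuation of $\mathbb{C}(U)$ that is invariant under the identity component $\Gamma^0$, and let $\overline{v}=v\vert_K$.
Define $S^\Gamma(v)$ in the same way as $S(v)$, but using only bases of $\Gamma$-eigenvectors and taking the upper limit.
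If $v$ is $\Gamma$-invariant, then $S^\Gamma(v)=S(v)$.

\begin{lemma}
\label{lemma:main}
One has $A_\Omega(v)-v(B)\geqslant S^\Gamma(v)$, and the inequality is strict if $\overline{v}$ is not trivial.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:Koszul} to all $\chi$ of multidegree $l\mathbf{r}$, and set
$N(\mathbf{a})=\sum_{s\geqslant 1}\dim R_{l\mathbf{r}-s\mathbf{a}}$.
The Hilbert series of $R$ is that of $P$ multiplied by $\prod(1-T^{\mathbf{d}_i})$.
It follows that
$$
\prod_\chi W(R_\chi)=\prod_zz^{N(\deg z)}\prod_i\Phi_i^{-N(\mathbf{d}_i)},
$$
and that the $z$-coordinates of all the orders add up to $N(\deg z^{e_z})$.
Thus, Lemma~\ref{lemma:Wronskian} and \eqref{equation:half} give
\begin{equation}
\label{equation:S}
S^\Gamma(v)\leqslant\sum_z\sigma(\deg z)v(z)-\sum_i\theta_iv(\Phi_i)+\frac{1}{2}A^\circ(\overline{v}).
\end{equation}

Along $U$, we have $df_i=\Phi_i\dlog(\Phi_i^+/\Phi_i^-)$, which equals $\Phi_i\dlog(M_i^+/M_i^-)$ modulo $dt_1,\ldots,dt_n$.
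Choose Laurent monomials $\zeta_1,\ldots,\zeta_e$ in the leaders whose weights form a basis of the rational character space of $\Gamma^0$.
Then, up to a non-zero constant,
$$
\Omega=\frac{\prod_zz}{\prod_i\Phi_i}\,\dlog t_1\wedge\cdots\wedge\dlog t_n\wedge\dlog\zeta_1\wedge\cdots\wedge\dlog\zeta_e.
$$
Since $v$ is $\Gamma^0$-invariant, adding $\zeta_1,\ldots,\zeta_e$ to a basis adapted to $\overline{v}$ gives a basis adapted to $v$. Hence,
\begin{equation}
\label{equation:A}
A_\Omega(v)=\sum_zv(z)-\sum_iv(\Phi_i)+A^\circ(\overline{v}).
\end{equation}
Note that $(1-\theta_i)v(\Phi_i)=b_iv(\Phi_i^+)+b_iv(\Phi_i^-)$.
So \eqref{equation:S}, \eqref{equation:A} and the definition of $B$ give
$$
A_\Omega(v)-v(B)-S^\Gamma(v)\geqslant\sum_z\lambda(z)v(z)-\sum_Fb_Fv(F)+\frac{1}{2}A^\circ(\overline{v}),
$$
where $F$ runs over all forms.

Choose a smooth toric compactification of the torus with coordinates $t_1,\ldots,t_n$
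on which the monomials of each form span a base point free linear system.
Since the coefficients of the forms are general, the corresponding members $D_F$ and the toric boundary make a simple normal crossing divisor.
The resulting pair is log canonical, and $\overline{v}(D_F)=v(F)-v_{\min}(F)$. Thus,
$$
\sum_F\big(v(F)-v_{\min}(F)\big)\leqslant A^\circ(\overline{v}).
$$
Therefore, we have
$$
A_\Omega(v)-v(B)-S^\Gamma(v)\geqslant\Big(\sum_z\lambda(z)v(z)-\sum_Fb_Fv_{\min}(F)\Big)+\Big(\frac{1}{2}-\max_ib_i\Big)A^\circ(\overline{v}).
$$
Both summands are non-negative, the first by Lemma~\ref{lemma:Newton}.
If the first vanishes, then $\overline{v}(t_a)=0$ for every $a$, so $\overline{v}$ has a center on the torus.
If the second vanishes too, then $\overline{v}$ has log discrepancy zero on this smooth variety, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $v$ be the order of vanishing along an exceptional divisor, or a component of the boundary, on a $\Gamma^0$-equivariant log resolution of $(U,B)$.
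Then $v$ is non-negative on $R$ and positive on a non-zero $\Gamma^0$-eigenvector.
Multiplying its translates by representatives of $\Gamma/\Gamma^0$, we get a $\Gamma$-eigenvector $g$ with $v(g)>0$.
Filtering by the powers of $g$ gives $S^\Gamma(v)\geqslant\sigma(\deg g)v(g)>0$.
So $(U,B)$ is klt by Lemma~\ref{lemma:main}, and $(V,B_V)$ is a log Fano pair.

Let $E$ be a $\Gamma$-invariant prime divisor over $V$. Its lift $v$ is $\Gamma$-invariant.
By \eqref{equation:beta} and Lemma~\ref{lemma:main}, we have $\beta_{V,B_V}(E)\geqslant 0$.
If equality holds, then $\overline{v}$ is trivial.
In this case, the value of $v$ on $R_\chi\setminus\{0\}$ is a linear function of $\chi$, so $E$ is induced by a one-parameter subgroup of $\Gamma$.
It remains to apply Theorem~\ref{theorem:Zhuang}.
\end{proof}

\section{The proof of Theorem A}
\label{section:A}

Let $y_{j1},\ldots,y_{jm_j}$ be the variables of weight $2$ in the $j$-th factor. For $1\leqslant\alpha\leqslant m_j$, set
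$$
\ell_{j\alpha}=\sum_{s=1}^{m_j}a_{j\alpha s}\,y_{js},
$$
where the $a_{j\alpha s}$ are independent indeterminates.
The group $\mathfrak{S}_{m_1}\times\cdots\times\mathfrak{S}_{m_q}$ acts on the field $\mathbb{C}(a_{j\alpha s})$ by permuting the indices $\alpha$.
Let $\Bbbk$ be the fixed field. Then the divisor
$$
\Delta=\frac{1}{2}\sum_{j,\alpha}\mathrm{div}_U(\ell_{j\alpha})
$$
is defined over $\Bbbk$ and has multidegree $(m_1,\ldots,m_q)$.
From now on, we extend scalars to $\overline{\Bbbk}$. This does not affect Theorem B.

\begin{lemma}
\label{lemma:klt}
The pair $(U,\Delta)$ is klt, and the zero set of each ideal $\mathfrak{a}_j=(y_{j1},\ldots,y_{jm_j})$ has codimension at least $2$ in $U$.
\end{lemma}

\begin{proof}
Since $(U,B)$ is klt, \eqref{equation:sum} gives $A_\Omega(\mathrm{ord}_E)>\sum_j\frac{m_j}{2}\mathrm{ord}_E(\mathfrak{a}_j)$ for every prime divisor $E$ over $U$.
As $m_j\geqslant 2$, this implies the second assertion.
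The first follows from Bertini's theorem on a log resolution of $U$ and the ideals $\mathfrak{a}_j$.
\end{proof}

Let $\widetilde{R}=R[w_{j\alpha}]/(w_{j\alpha}^2-\ell_{j\alpha})$, where $w_{j\alpha}$ has multidegree $\mathbf{e}_j$.
We can eliminate the variables $y$.
Then $\widetilde{R}$ is the quotient of a polynomial ring, with $n_j+1$ variables $x$ and $w$ of multidegree $\mathbf{e}_j$ for each $j$,
by a regular sequence of multidegrees $\mathbf{d}_1,\ldots,\mathbf{d}_k$.
By Lemma~\ref{lemma:klt} and Bertini's theorem, the divisor $2\Delta$ is reduced.
Hence, $\widetilde{R}$ is a normal domain, and $\mathrm{Spec}(\widetilde{R})\to(U,\Delta)$ is a crepant Galois cover.
Thus, $\widetilde{R}$ defines a klt Fano complete intersection
$$
X_0\subset\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_q}
$$
in our family, together with a crepant Galois cover $X_0\to(V,\Delta_V)$.

\begin{lemma}
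\label{lemma:Aut}
The group $\mathrm{Aut}(X_0)$ is finite.
\end{lemma}

We first explain how this implies Theorem A.

\begin{proof}[Proof of Theorem A]
Let $E$ be a geometrically irreducible divisor over $V_\Bbbk$, and let $v$ be its lift.
Then $v$ is invariant under $\mathrm{Gal}(\overline{\Bbbk}/\Bbbk)$.
This group permutes $\ell_{j1},\ldots,\ell_{jm_j}$ transitively, so $v$ takes the same value $\psi_j$ on all of them.
Each $y_{js}$ is a linear combination of these elements, so $v(y_{js})\geqslant\psi_j$.
Now, \eqref{equation:sum} gives
$$
v(B)\geqslant\sum_{j=1}^q\frac{m_j}{2}\psi_j=v(\Delta).
$$
By \eqref{equation:beta} and Theorem B, we get
\begin{equation}
\label{equation:comparison}\tag{$\bigstar$}
\beta_{V,\Delta_V}(E)\geqslant\beta_{V,B_V}(E)\geqslant 0.
\end{equation}

Suppose that $\beta_{V,\Delta_V}(E)=0$. Then both inequalities in \eqref{equation:comparison} are equalities.
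The first equality gives $v(y_{js})=\psi_j$ for all $j$ and $s$, because every $c(y)$ is positive.
By the second equality and \cite[Theorem~4.1]{BlumXu}, the divisor $E$ induces a special test configuration of $(V,B_V)$ with zero Futaki invariant.
It is a product by Theorem B, so $E$ is induced by a non-trivial one-parameter subgroup $\rho$ of $\mathrm{Aut}(V,B_V)$.

The subgroup $\rho$ preserves every component of $B_V$.
So each $y_{js}/y_{j1}$ is an eigenfunction of $\rho$, and its weight is zero because $v(y_{js}/y_{j1})=0$.
Hence, $\rho$ preserves $\Delta_V$, and a multiple of $\rho$ lifts to $X_0$. This contradicts Lemma~\ref{lemma:Aut}.

Thus, $\beta_{V,\Delta_V}(E)>0$, and $(V,\Delta_V)$ is K-polystable over $\overline{\Bbbk}$ by Theorem~\ref{theorem:Zhuang}.
K-polystability passes to crepant Galois covers \cite{LiuZhu,Zhuang}, so $X_0$ is K-polystable.
By Lemma~\ref{lemma:Aut}, it is K-stable.
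The K-stable members form an open subset of the parameter space of our family \cite{BLX,LXZ}.
We have shown that this subset has a $\overline{\Bbbk}$-point, so it is not empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:Aut}]
By normality and Lemma~\ref{lemma:klt}, we have $\widetilde{R}_{\mathbf{a}}=H^0(X_0,\mathcal{O}_{X_0}(\mathbf{a}))$.
The identity component of $\mathrm{Aut}(X_0)$ preserves these line bundles.
So we must show that a linear vector field $\xi$ of multidegree zero that preserves the ideal of $\widetilde{R}$ is a combination of the $q$ Euler fields.

We may assume that $\xi$ is an eigenvector for the changes of signs of the variables $w_{j\alpha}$.
Then its restriction to $P$ is $w_{j\alpha}w_{j\alpha^\prime}\delta$ with $\alpha\ne\alpha^\prime$, or $w_{j\alpha}\delta$, or $\delta$,
where $\delta$ is a derivation of $P$ that preserves~$I$. In these three cases, $\delta$ has the following shape:
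\begin{enumerate}[\normalfont(i)]
\item $\delta=c\,\partial/\partial\ell_{j\alpha}+c^\prime\partial/\partial\ell_{j\alpha^\prime}$ for constants $c$ and $c^\prime$;
\item $\delta=\partial+g(x)\,\partial/\partial\ell_{j\alpha}$, where $\partial$ is a constant vector field and $g$ is a linear function, both in the variables $x$ of the $j$-th factor;
\item $\delta$ acts linearly on the variables $x$ of each factor, and diagonally on the $\ell_{j\alpha}$.
\end{enumerate}

Fix $i$ and $j$ with $d=d_{ij}\ne 0$, and write $\{F,F^\prime\}=\{F_{ij}^+,F_{ij}^-\}$ in either order.
Let $\mathbf{B}$ and $\mathbf{B}^\prime$ be their blocks, and let $y\in\mathbf{B}$ and $y^\prime\in\mathbf{B}^\prime$ be the variables of weight $2$.
In the polynomial ring of the $j$-th factor, let $\mathfrak{b}$ be the ideal generated by all the other forms. We claim that
\begin{equation}
\label{equation:derivation}
\delta(F-\kappa F^\prime)\in\overline{\Bbbk}F+\overline{\Bbbk}F^\prime+\mathfrak{b},
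\end{equation}
where $\kappa=1$ if $f_i$ involves only the $j$-th factor, and $\kappa=0$ otherwise.
Indeed, for degree reasons, $\delta(f_i)$ is a constant multiple of $f_i$ modulo the forms of the other equations.
Now, evaluate the variables of the other factors at a point where the forms that multiply $F$ in $f_i$ equal $1$, and all the other forms of these factors vanish.
This gives \eqref{equation:derivation}.

The quotient by $\mathfrak{b}$ is graded by the degrees in the separate blocks.
The only possible relation in the variables of $\mathbf{B}$ is the second cubic of a block of type (b).

\emph{Case} (i).
Let $Z_j$ be the space of constant vector fields in $y_{j1},\ldots,y_{jm_j}$ that preserve $I$.
The relation \eqref{equation:derivation} holds for every $\delta\in Z_j$.
It gives $\delta(y)=\delta(y^\prime)$ if $\mathbf{d}_i=2\mathbf{e}_j$, and $\delta(y)=\delta(y^\prime)=0$ otherwise.
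Since the $j$-th factor does not split off, $Z_j$ has codimension at least $2$.
It is defined over $\mathbb{C}$, so it meets the generic plane spanned by $\partial/\partial\ell_{j\alpha}$ and $\partial/\partial\ell_{j\alpha^\prime}$ only in zero.
Thus, $\xi=0$.

\emph{Case} (ii).
Suppose that $d\geqslant 3$. The part of \eqref{equation:derivation} that involves only the variables of $\mathbf{B}$ reads
$$
\partial F+g_1\frac{\partial F}{\partial y}=0,
$$
where $g_1$ is linear in the variables $x$ of $\mathbf{B}$.
In type (c), the coefficient of $x_a^{d-1}$ gives $\partial x_a=0$ for $a\geqslant 1$.
Then also $\partial x_0=0$, since otherwise $F(x_0,0,\ldots,0,y)$ would be a constant times a power of $y-cx_0^2$ for some $c$.
In type (b), the coefficient of $y$ shows that $\partial$ kills the linear function $\partial F/\partial y$.
The same holds for the second cubic of the block, so $\partial x_0=\partial x_1=0$.
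Hence, $\partial=0$. Since $I$ is prime and $\partial/\partial\ell_{j\alpha}\not\in Z_j$, we get $g=0$. Thus, $\xi=0$.

\emph{Case} (iii).
Suppose that $d\geqslant 3$.
Take the part of \eqref{equation:derivation} of degree $d-1$ in $\mathbf{B}$, and set $y=0$.
Since the partial derivatives of $F\vert_{y=0}$ are linearly independent, $\delta$ preserves the span of the variables $x$ of $\mathbf{B}$.

Next, take the part of degree $d$ in $\mathbf{B}$.
Setting $y=0$, we see that $\delta$ preserves the line spanned by a Fermat polynomial of degree $d$, or a general pencil of binary cubics.
So it acts on the variables $x$ of $\mathbf{B}$ by a scalar $c_{\mathbf{B}}$.
The terms that are linear in $y$ then show that the coefficient of $y$ in $\delta(y)$ is $2c_{\mathbf{B}}$.
Finally, the terms $y^\prime\mathfrak{m}$, where $\mathfrak{m}$ is a monomial in the variables $x$ of $\mathbf{B}$,
show that the coefficient of $y^\prime$ in $\delta(y)$ is zero.

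It remains to show that $\delta$ acts by a scalar on $Y_j=\langle y_{j1},\ldots,y_{jm_j}\rangle$,
because then $\xi$ acts on the $j$-th factor as a multiple of the Euler field.
Consider the group of graded automorphisms of $P$ that preserve $I$ and permute the lines spanned by the $\ell_{j\alpha}$.
It is defined over $\Bbbk$, and its Lie algebra consists of the derivations of shape (iii) that preserve $I$.
The image of its identity component in $\mathrm{GL}(Y_j)$ is a torus that contains the scalars and is diagonal in the basis $\ell_{j1},\ldots,\ell_{jm_j}$.
The rational cocharacter space of this torus is Galois invariant, so it is an $\mathfrak{S}_{m_j}$-invariant subspace of $\mathbb{Q}^{m_j}$.
Hence, the torus consists either of the scalars or of all diagonal matrices.

In the second case, some $\delta$ acts on $Y_j$ as the projection onto $\ell_{j1}$ along the other $\ell_{j\alpha}$.
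All entries of this projection in the basis $y_{j1},\ldots,y_{jm_j}$ are non-zero.
As we have just seen, this is impossible if some $d_{ij}\geqslant 3$.
If every $d_{ij}\leqslant 2$, then \eqref{equation:Fano} shows that the $j$-th factor has a block $\{y\}$ of type (d).
Then $\partial/\partial y\in Z_j$, and its commutator with $\delta$ is a non-zero multiple of $\partial/\partial\ell_{j1}$ that lies in $Z_j$.
This contradicts Case (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbbanZhuang}
H.~Abban, Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{Book}
C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, N.~Viswanathan,
\emph{The Calabi problem for Fano threefolds}, Cambridge University Press, 2023.

\bibitem{AGP}
C.~Arezzo, A.~Ghigi, G.~P.~Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. \textbf{591} (2006), 177--200.

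\bibitem{BLX}
H.~Blum, Y.~Liu, C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022), 2753--2797.

\bibitem{BlumXu}
H.~Blum, C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019), 609--656.

\bibitem{Cable}
J.~Cable, \emph{K\"ahler--Einstein metrics on symmetric general arrangement varieties}, Manuscripta Math. \textbf{168} (2022).

\bibitem{CDG}
L.~Campo, K.~DeVleming, T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem{CLMP}
I.~Cheltsov, O.~Li, S.~Ma'u, A.~Pinardin, \emph{K-stability and space sextic curves of genus three}, preprint, 2024.

\bibitem{CDS}
X.~Chen, S.~Donaldson, S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds, I, II, III}, J. Amer. Math. Soc. \textbf{28} (2015), 183--278.

\bibitem{Fujita}
K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

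\bibitem{Hu}
Y.~Hu, \emph{K-stability of a class of smooth Fano complete intersections}, arXiv:2610.03311.

\bibitem{Li}
C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem{LiuXu}
K.~Liu, H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem{LXZ}
Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem{LiuZhu}
Y.~Liu, Z.~Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. \textbf{33} (2022), 2250007.

\bibitem{Tian}
G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015), 1085--1156.

\bibitem{XuZhuang}
C.~Xu, Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

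\bibitem{Zhuang}
Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
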